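# Distance to criticality in networks of unknown size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dispersion of pairwise correlations has been used to place cortical circuits close to linear instability. This inference requires the number $N$ of neurons in the circuit, which is not measured. Here we show that products of correlations around triangles of neurons make $N$ dispensable. For Gaussian random networks we obtain a size-free estimator of the spectral radius. We prove that under strong subsampling its error is asymptotically optimal, including the constant, and uniformly up to the edge of instability. With $n$ recorded neurons and dispersion $\Delta\to0$, size-free inference is possible if and only if $n^3\Delta^2\to\infty$. At a fixed distance from instability the threshold is $n\sim N^{1/3}$.

---

The activity of a recurrent network becomes slow and strongly coordinated as the eigenvalues of its connectivity approach the line of instability. The distance to this line is thus a basic property of a cortical circuit. It has to be inferred from the small fraction of neurons that an experiment can record.

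Dahmen, Grün, Diesmann and Helias [1] proposed to read it off the covariances of spike counts. In a linearized network with effective connectivity $W$ and noise strength $D$, these are

$$c(W)=D\,[1-W]^{-1}[1-W^{\mathrm T}]^{-1}.\tag{1}$$

Let the weights have mean $\mu$ and variance $\lambda^2/N$, so that $\lambda$ is the radius of the bulk of eigenvalues. The standard deviation $\Delta$ of cross-covariances, in units of the mean variance, then obeys to leading order [1]

$$\Delta^2=\frac1N\left[\frac1{(1-\lambda^2)^2}-1\right].\tag{2}$$

This is, however, one equation for two unknowns. The value $\Delta=0.15$ measured in motor cortex gives $\lambda=0.97$ for the anatomical estimate $N=10^4$, but $\lambda=0.73$ for $N=155$, the number of recorded neurons.

Later work has extended the theory considerably. Hu and Sompolinsky [2] derived the eigenvalue spectrum of Eq. (1), also for a recorded fraction of neurons held fixed as $N\to\infty$, and this spectrum has been fitted to brain recordings [2,3]. Finite recording times [4] and nonlinear dynamics [5,6] have been included. Limits of inference are known for fully observed systems [7], and the stability of the population mode can be estimated from subsampled time series [8]. To our knowledge it has remained open whether, and how precisely, the covariances of a vanishing fraction of neurons determine $\lambda$ when $N$ is unknown.

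We study independent Gaussian weights with $\mu\le0$, which includes the inhibition-dominated ensemble of Ref. [1]. The data are $m$ independent, centered Gaussian vectors of counts from $n$ neurons, with covariance given by Eq. (1). Here $m$ is the number of trials minus one, and $m=\infty$ is allowed. From the sample correlation coefficients $r_{ij}$ we form averages over pairs and over triangles,

$$P=\binom n2^{-1}\sum_{i<j}r_{ij}^2,\qquad T=\binom n3^{-1}\sum_{i<j<k}r_{ij}r_{jk}r_{ki}.\tag{3}$$

For $m=\infty$ their means are $\Delta^2$ and $\Theta\Delta^4$ to leading order, where

$$\Theta=2+\frac1{(2-\lambda^2)^2}.\tag{4}$$

The ratio $\Theta$ does not contain $N$. It grows from $9/4$ at weak coupling to $3$ at criticality. Its value can also be extracted from the first three spectral moments in Ref. [2], and cycle averages are a known tool for estimating such moments [9]. The new results below concern its use for inference.

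Correcting for the finite number of trials gives the estimator

$$\hat\Delta^2=P-\frac1m,\qquad \hat\Theta=\frac{T-3\hat\Delta^2/m-1/m^2}{\hat\Delta^4},\qquad \hat\lambda^2=2-\frac1{\sqrt{\hat\Theta-2}},\tag{5}$$

with $\hat\Theta$ clipped to $[9/4,3]$ in the last expression. It requires neither $N$, $D$ nor $\mu$, and it is unaffected by unknown gains of the recorded signals. Eq. (2) then returns $N$ as a result of the measurement.

We take Eq. (2) as the definition of $\Delta$ and consider the limit

$$n\to\infty,\qquad n\Delta^2\to0,\qquad \kappa:=\frac1{m\Delta^2}\ \text{bounded},\qquad \lambda_0\le\lambda<1,\tag{6}$$

with an arbitrary constant $\lambda_0>0$. All parameters may depend on $n$. In particular, $\lambda$ may tend to one.

Our first result is the error of the estimator. In the limit (6), for any $\mu\le 0$,

$$\hat\Theta=\Theta+s\,[\xi+o_{\mathrm P}(1)],\qquad s^2=\frac{6(1+\kappa)^3}{n^3\Delta^2}.\tag{7}$$

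Here $\xi$ has zero mean and unit variance over networks and trials, and $o_{\mathrm P}(1)$ vanishes in probability (Supplement II).

Our second result is that no analysis of the counts does better. Take two ensembles with $\mu=0$ and equal $\Delta$, and let $(\Theta-\Theta')/s\to\theta$ be finite. Their noise strengths can be chosen such that the total variation distance between the distributions of the entire data obeys

$$d_{\mathrm{TV}}\to\operatorname{erf}\!\left(\frac{|\theta|}{2\sqrt2}\right).\tag{8}$$

Moreover, let $\Theta$ range over any interval of admissible values whose length divided by $s$ diverges. Even if $\Delta$ is known, every estimator $\tilde\Theta$ satisfies

$$\lim_{M\to\infty}\ \liminf_{n\to\infty}\ \sup_{\lambda,D}\ \Big\langle\min\Big\{\frac{(\tilde\Theta-\Theta)^2}{s^2},\,M\Big\}\Big\rangle\ \ge\ 1\tag{9}$$

(Supplement III). By Eq. (7), the triangle estimator attains this bound.

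Together, the two results give a sharp criterion. For $\Delta\to0$ and bounded $\kappa$, the spectral radius can be estimated consistently without knowing $N$ if and only if

$$n^3\Delta^2\to\infty.\tag{10}$$

Far below this threshold, a large network close to instability cannot be told from a smaller, weakly coupled one. The criterion contains only measurable quantities, so it can be checked on the data.

For illustration, $\Delta=0.03$ is produced both by $\lambda^2=0.5$, $N\approx3300$ and by $\lambda^2=0.9$, $N\approx1.1\times10^5$. The triangle ratios are $2.44$ and $2.83$, while Eq. (7) gives $s=0.11$ for $n=100$ and $m=5000$. For $\lambda\to1$ within the limit (6), the relative error of the distance to instability takes the simple form

$$\frac{\delta(1-\lambda^2)}{1-\lambda^2}\simeq\sqrt{\frac{3(1+\kappa)^3N}{2n^3}}.\tag{11}$$

The cubic threshold has a counterpart in the transition from Wishart to Gaussian matrices, which is detected by signed triangles [10] and also follows an error function [11]. Those results, and their extensions to larger matrices [12], use the explicit Wishart density. Here the recorded block depends on all hidden neurons through a matrix inverse. We therefore first reduce the network exactly to a few $n\times n$ matrices (Supplement I).

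The results have definite limits. Shared inputs, reciprocal connections or unequal cell types generally change $\Theta$, so a value significantly outside $[9/4,3]$ rejects the model. The lower bounds concern spike counts, and time-resolved data may carry more information. Optimality is not established for $\kappa\to\infty$ or for $n\Delta^2\gtrsim1$. The latter includes the recording of Ref. [1], where $n\Delta^2\approx3.5$. We report no simulations or data analysis.

Finally, the network size that enters the inference of criticality need not be an anatomical assumption. Within the model it can be measured together with the spectral radius, from the same correlations.

# Supplementary Materials

We write $\epsilon=1-\lambda^2$ and $\sigma^2=\lambda^2/N$, so that

$$N=\frac{1-\epsilon^2}{\epsilon^2\Delta^2},\qquad \sigma^2=\frac{\epsilon^2\Delta^2}{1+\epsilon}.\tag{S1}$$

The Frobenius norm is $|\cdot|$ and the operator norm is $\|\cdot\|$. Constants implied by $O$ and $\lesssim$, and small constants $\eta>0$, depend only on $\lambda_0$ and the bound on $\kappa$. Except in Sec. II C we set $\mu=0$.

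Eq. (1) is taken to define the model for every invertible $1-W$. The spectral radius of $W$ is $\lambda[1+O_{\mathrm P}(\sqrt{\ln N/N})]$ [13], so the network is stable with probability tending to one if $\Delta^2\ln N\to0$.

## I. Exact statistics of a subsampled random network

In this section $n$ is even and $n\Delta^2$ is sufficiently small, which implies $N,m\gg n$. For a single diagonal resolvent entry of a complex Gaussian matrix, a related exact law was found in Ref. [14].

### A. Joint density of covariances and responses

Set $D=1$ and $A=1-W^{\mathrm T}$. Let the $N\times n$ matrix $E$ contain the unit vectors of the recorded neurons. With $X=A^{-1}E$, the recorded block of Eq. (1) is $C=X^{\mathrm T}X$. We write $X=OC^{1/2}$ with $O^{\mathrm T}O=1$, and define $U=E^{\mathrm T}O$.

Since $X$ is the unique solution of $AX=E$, the Rice formula [15] gives its density as

$$p(X)=p_{AX}(E)\,\big\langle|\det A|^n\ \big|\ AX=E\big\rangle.\tag{S2}$$

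For fixed $X$, the rows of $AX-X$ are independent Gaussian vectors with covariance $\sigma^2C$. Hence

$$p_{AX}(E)\propto(\det C)^{-N/2}\exp\frac{|U|^2-|C^{-1/2}-U|^2}{2\sigma^2}.$$

Complete $O$ and $E$ to orthogonal matrices by $O_\perp$ and $E_\perp$. The condition in Eq. (S2) fixes $AO=EC^{-1/2}$ and leaves the law of $AO_\perp$ unchanged. Therefore

$$|\det A|=(\det C)^{-1/2}\,\big|\det(E_\perp^{\mathrm T}O_\perp+\sigma \Xi)\big|,$$

where $\Xi$ has independent standard Gaussian entries. By the cosine-sine decomposition, $E_\perp^{\mathrm T}O_\perp$ has the singular values of $U$ and $N-2n$ further singular values equal to one.

The volume element is $dX\propto(\det C)^{(N-n-1)/2}dC\,dO$. For uniform $O$, the block $U$ has density $\propto\det(1-U^{\mathrm T}U)^{(N-2n-1)/2}$ on $\|U\|<1$ [16]. Collecting factors yields

$$p(C,U)\propto\frac{\det(1-U^{\mathrm T}U)^{(N-2n-1)/2}}{(\det C)^{n+1/2}}\;\Phi(U)\,\exp\frac{|U|^2-|C^{-1/2}-U|^2}{2\sigma^2},\tag{S3}$$

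with $\Phi(U)=\langle\det(E_\perp^{\mathrm T}O_\perp+\sigma \Xi)^n\rangle$.

### B. Auxiliary-field representation

We evaluate $\Phi$ with a known duality [17]. Let $Q$ be a complex antisymmetric $n\times n$ matrix with density $\propto e^{-|Q|^2/2\sigma^2}$. Let $y_1,\dots,y_{n/2}$ be the doubly degenerate eigenvalues of $QQ^\dagger$. For any real square matrix $M$ with singular values $M_i$,

$$\big\langle\det(M+\sigma \Xi)^n\big\rangle=\Big\langle\prod_{i,\alpha}(M_i^2+y_\alpha)\Big\rangle_Q.\tag{S4}$$

To verify this, take $M$ diagonal and write the determinants as integrals over $n$ Grassmann vectors. The average over $\Xi$ produces $\exp[\sigma^2\sum_{\alpha<\beta}(\bar\psi^\alpha\!\cdot\bar\psi^\beta)(\psi^\beta\!\cdot\psi^\alpha)]$, which $Q$ decouples. In the $2\times2$ block normal form of $Q$, each site and block then contributes $M_i^2+y_\alpha$.

The integrand in Eq. (S4) is positive. We can therefore treat $Q$ as an additional random variable.

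### C. Action in rescaled variables

Let $\hat C$ be the sample covariance, restore $D$, and put $a=\sqrt\epsilon$. We define $h,\Gamma,u,q,z,w$ by

$$\begin{gathered}\hat C=\frac D\epsilon(1+h),\qquad C=\frac D\epsilon\Gamma,\qquad U=au,\qquad Q=aq,\qquad u=\Gamma^{-1/2}-az,\\ S:=(1+h)^{1/2}\Gamma^{-1}(1+h)^{1/2}=1+\sqrt\kappa\,w.\end{gathered}\tag{S5}$$

The Wishart density of $\hat C$ given $C$, multiplied by the Jacobian of $\Gamma\to S$, is $\propto(\det S)^{m/2-n-1}e^{-m\operatorname{tr}S/2}$. The change $U\to z$ has a constant Jacobian. With Eqs. (S1), (S3) and (S4), the exact joint density becomes

$$p(h,w,z,q)\propto\exp\left(-\Delta^{-2}\operatorname{tr}V+L\right),\tag{S6}$$

where

$$\begin{aligned}V&=\tfrac{1+\epsilon}2z^{\mathrm T}z+v_1(u^{\mathrm T}u-1)+v_2(qq^\dagger)+v_3(w),\\ v_1(x)&=-\frac{1-\epsilon^2}{2\epsilon^2}\left[\ln\Big(1-\frac{\epsilon x}{1-\epsilon}\Big)+\frac{\epsilon x}{1-\epsilon}\right],\\ v_2(x)&=\frac{1+\epsilon}{2\epsilon}x-\frac{1-\epsilon^2}{2\epsilon^2}\ln(1+\epsilon x),\\ v_3(x)&=\frac{\sqrt\kappa\,x-\ln(1+\sqrt\kappa\,x)}{2\kappa},\end{aligned}\tag{S7}$$

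and

$$e^L=\frac{\det(u^{\mathrm T}u\otimes1+1\otimes qq^\dagger)^{1/2}}{[\det\Gamma\,\det(1-\epsilon u^{\mathrm T}u)]^{n+1/2}\,\det(1+\epsilon qq^\dagger)^n\,(\det S)^{n+1}}.\tag{S8}$$

For $\kappa=0$ we have $v_3=w^2/4$, and $w$ is a decoupled dummy variable. Three properties follow from these formulas.

1. On an operator-norm ball of fixed radius, $V$ is an absolutely convergent power series in the matrices. Likewise, $L$ is a convergent series of products of two traces, counting $n=\operatorname{tr}1$ as a trace. The same holds for their derivatives in $a$. All bounds are uniform, including at $a=0$.

2. $V$ starts with the uniformly positive quadratic form
$$V_2=\tfrac{1+\epsilon}2(z^{\mathrm T}z+qq^\dagger)+\tfrac14w^2+\frac{1+\epsilon}{4(1-\epsilon)}\big[\sqrt\kappa\,w-h-a(z+z^{\mathrm T})\big]^2.\tag{S9}$$

3. The action is invariant under $(a,z)\to(-a,-z)$. At $a=0$, it contains $z$ only through $z^{\mathrm T}z/2$.

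### D. Confinement of fluctuations

We next show that, for $K$ larger than a constant and $K\Delta\sqrt n$ smaller than a constant,

$$\operatorname{Prob}\left[\max(\|h\|,\|w\|,\|z\|,\|q\|)>K\Delta\sqrt n\right]\le e^{-\eta K^2n}.\tag{S10}$$

Multiply $C^{-1/2}$ and $U$ in Eq. (S3) from the left by a common, uniformly distributed orthogonal matrix. The measure $(\det C)^{-n-1/2}dC$ becomes the flat measure on the rotated $C^{-1/2}$. The rotated difference $C^{-1/2}-U=\epsilon z$ thus has independent $\mathcal N(0,\sigma^2)$ entries and is independent of the rotated $U$. Furthermore, $S$ has the eigenvalues of a white Wishart matrix. The standard tail bounds for extreme singular values of Gaussian matrices [18] now give Eq. (S10) for $z$ and $w$.

The eigenvalues $t_i$ of $U^{\mathrm T}U$ and the $y_\alpha$ have joint density proportional to

$$\prod_{i<j}|t_i-t_j|\prod_{\alpha<\beta}(y_\alpha-y_\beta)^4\prod_{i,\alpha}(t_i+y_\alpha)\prod_it_i^{-1/2}e^{-\phi(t_i)}\prod_\alpha e^{-\chi(y_\alpha)},\tag{S11}$$

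with

$$\phi(t)=-\tfrac{N-2n-1}2\ln(1-t)-\frac t{2\sigma^2},\qquad \chi(y)=\frac y{\sigma^2}-(N-2n)\ln(1+y).$$

Given all other variables, each variable has its one-body weight times the modulus of a polynomial of degree $d\le3n$. An expansion in Legendre polynomials shows that any such polynomial obeys

$$|\pi(x)|\le(d+1)^2(1+2|x|)^d\cdot\tfrac12\int_{-1}^1|\pi|.$$

The potential $\phi$ has its minimum at $t_*=\epsilon+(2n+1)\sigma^2$, and $\phi''\ge N/4$. Put $t_1=t_*+\epsilon\Delta\sqrt n\,x$. On $|x|\le1$, $\phi$ varies by $O(n)$. The conditional density of $x$ is therefore at most

$$(\epsilon/t_1)^{1/2}(1+2|x|)^{3n}e^{O(n)-\eta nx^2}.$$

The integrable singularity at $t_1=0$ lies at $|x|\ge1/(\Delta\sqrt n)$ and is absorbed by the Gaussian factor.

Similarly, put $y_1=\epsilon n\Delta^2x$. We have $\chi'\ge\epsilon/\sigma^2$, and $\chi$ varies by $O(n)$ on $0\le x\le1$. The conditional density of $x$ is thus at most $(3+4x)^{3n}e^{O(n)-nx}$.

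Integrating both tails and summing over the variables confines $\|u^{\mathrm T}u-1\|$ and $\|q\|$. The positive matrix $\Gamma^{-1/2}=u+az$ then has singular values within $O(K\Delta\sqrt n)$ of one. This bounds $\Gamma-1$, $u-1$ and finally $h$, and proves Eq. (S10).

### E. Effective potential

For small $h$, the function $\operatorname{tr}V$ has a unique minimum in $(w,z,q)$ near the origin. By orthogonal invariance we may take $h$ diagonal. The minimizer is then invariant under sign changes of the coordinates, so it is diagonal with $q=0$. The minimum is therefore $\operatorname{tr}I(h)$ for a scalar function $I$.

Its cubic coefficient is the cubic part of $V$ evaluated at the minimizer of $V_2$. For $\kappa=0$ this minimizer is $z=-ah/(1+\epsilon)$. With $x=-h(1-\epsilon)/(1+\epsilon)$ we have $u^2-1=x+(x^2+3h^2)/4+O(h^3)$. Inserting

$$v_1(x)=\frac{1+\epsilon}{4(1-\epsilon)}x^2+\frac{\epsilon(1+\epsilon)}{6(1-\epsilon)^2}x^3+O(x^4)$$

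gives

$$I(h)=\frac{h^2}4-\left[\frac38+\frac{(1-\epsilon)^2}{8(1+\epsilon)^2}+\frac{\epsilon(1-\epsilon)}{6(1+\epsilon)^2}\right]h^3+O(h^4).$$

The bracket equals $[2+(1+\epsilon)^{-2}]/6=\Theta/6$.

For $\kappa>0$ we evaluate this function at $\zeta=\Gamma-1$, add $v_3(w)$ with $1+\sqrt\kappa\,w=(1+h)/(1+\zeta)$, and minimize over $\zeta$. At linear order $\zeta=h/(1+\kappa)$. There $v_3=\kappa\zeta^2/4-(3\kappa+\kappa^2)\zeta^3/6+O(\zeta^4)$, so

$$I(h)=\frac{h^2}{4(1+\kappa)}-\frac{\Theta+3\kappa+\kappa^2}{6(1+\kappa)^3}\,h^3+O(h^4).\tag{S12}$$

## II. Bias and error of the triangle estimator

### A. Cumulants of correlation coefficients

The means and variances of $P$ and $T$ involve at most six neurons at a time. By exchangeability, we may compute them from Eq. (S6) with $n=6$, whatever the size of the recording.

We condition on a ball of small fixed radius, on which $\operatorname{tr}V$ is strictly convex. By Eq. (S10) and $|r_{ij}|\le1$, this changes cumulants by $O(e^{-\eta/\Delta^2})$. Laplace's method in fixed dimension gives, for small sources $J$,

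$$\ln\Big\langle\exp\Big(\Delta^{-2}\sum_{i<j}J_{ij}r_{ij}\Big)\Big\rangle=\Delta^{-2}\Psi(J)+O(1),\qquad \Psi(J)=\max_h\Big[\sum_{i<j}J_{ij}r_{ij}(h)-\operatorname{tr}I(h)\Big].$$

The maximum is unique and nondegenerate, and the integrand is smooth. By the Morse lemma with parameters, the $O(1)$ term has uniformly bounded derivatives in $J$. A joint cumulant of $j$ correlation coefficients is hence

$$\Delta^{2j-2}\,\partial^j\Psi(0)+O(\Delta^{2j}).\tag{S13}$$

Regard each $r_{ij}$ as an edge of a graph. Two selection rules apply.

1. The cumulant vanishes unless every vertex has even degree, because the law is invariant under changing the sign of one neuron.
2. The leading term vanishes if the edges form two groups without a common vertex. Indeed, for block-diagonal $J$ the unique maximizer is block diagonal, so $\Psi$ is a sum over blocks.

Extend $J$ to a symmetric matrix with zero diagonal. To linear order the maximizer is $h=(1+\kappa)J$. Its diagonal vanishes, so the normalization of $r_{ij}$ does not contribute at cubic order. Eq. (S12) yields

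$$\Psi=\tfrac14(1+\kappa)\operatorname{tr}J^2+\tfrac16(\Theta+3\kappa+\kappa^2)\operatorname{tr}J^3+O(J^4),$$

and thus

$$\langle P\rangle=(1+\kappa)\Delta^2+O(\Delta^4),\qquad \langle T\rangle=(\Theta+3\kappa+\kappa^2)\Delta^4+O(\Delta^6).\tag{S14}$$

### B. Variance of pair and triangle averages

The covariance of two triangle products is a sum of products of cumulants. The sum runs over partitions of the six edges in which some block meets both triangles. The selection rules leave the following terms.

| Common vertices | Leading partitions | Covariance | Fraction of pairs of triangles |
|---|---|---|---|
| 3 | three pairs | $(1+\kappa)^3\Delta^6+O(\Delta^8)$ | $\binom n3^{-1}$ |
| 2 | two blocks | $O(\Delta^8)$ | $O(n^{-2})$ |
| 1 | one block | $O(\Delta^{10})$ | $O(n^{-1})$ |
| 0 | one block, rule 2 applies | $O(\Delta^{12})$ | $\le1$ |

Consequently,

$$\frac{\operatorname{Var}T}{\Delta^8}=s^2\big[1+O(n^{-1})\big]+O\big((n^{-1}+\Delta^2)^2\big).\tag{S15}$$

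Likewise, two squared coefficients with two, one or no common vertices have covariance $O(\Delta^4)$, $O(\Delta^6)$ or $O(\Delta^8)$. Together with Eq. (S14), this gives $\hat\Delta^2/\Delta^2=1+O_{\mathrm P}(n^{-1}+\Delta^2)$. Inserting into Eq. (5), we find

$$\hat\Theta-\Theta=\frac{T-\langle T\rangle}{\Delta^4}\,[1+o_{\mathrm P}(1)]+O_{\mathrm P}(n^{-1}+\Delta^2).\tag{S16}$$

This holds whenever $n\to\infty$ and $\Delta\to0$ with bounded $\kappa$, even if $n\Delta^2$ is large. For $n\Delta^2\to0$ we have $n^{-1}+\Delta^2=o(s)$, which proves Eq. (7) for $\mu=0$.

### C. Inhibitory feedback

For $\mu<0$, write $1-W=1-W_0+k\,ee^{\mathrm T}$. Here $W_0$ has zero mean, $k=-N\mu>0$, and $e$ is the uniform unit vector. Let $G=(1-W_0)^{-1}$, and let $x_0$ be the activity of the network $W_0$ driven by the same noise. The Sherman–Morrison formula gives the recorded activity as

$$E^{\mathrm T}x_0-b\,(e^{\mathrm T}x_0),\qquad b=\frac{k\,E^{\mathrm T}Ge}{1+k\,e^{\mathrm T}Ge}.$$

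Choose a subspace of even dimension $n+1$ or $n+2$ that contains $e$ and the recorded directions. The law of $W_0$ is orthogonally invariant, so Sec. I D applies to this subspace. With probability tending to one, the rescaled sample covariance and the block $(u\Gamma^{1/2})^{\mathrm T}$ of $G$ are both within $O(\Delta\sqrt n)$ of the identity.

It follows that $e^{\mathrm T}Ge\ge1/2$. Since $|E^{\mathrm T}e|=\sqrt{n/N}\lesssim\Delta\sqrt n$, we get $|b|\lesssim\Delta\sqrt n$ for every $k$. The rescaled covariance vector between $E^{\mathrm T}x_0$ and $e^{\mathrm T}x_0$ obeys the same bound. The feedback therefore changes $h$ by a matrix of rank at most two and trace norm $O(n\Delta^2)$. The correlation matrix $r$ also changes by $O(n\Delta^2)$ in trace norm, because taking the diagonal does not increase this norm.

We have $\|r-1\|\lesssim\Delta\sqrt n$ and

$$n(n-1)P=\operatorname{tr}(r-1)^2,\qquad n(n-1)(n-2)T=\operatorname{tr}(r-1)^3.$$

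Hence $P/\Delta^2$ changes by $O(\Delta/\sqrt n)$ and $T/\Delta^4$ by $O(1/n)$. Both changes lie within the remainder of Eq. (S16), which completes the proof of Eq. (7).

## III. Limits of inference

The matrix $\hat C$ is a sufficient statistic for the counts. We may assume $n$ even, because information is monotone in $n$ and the limits for $n\pm1$ agree.

### A. Expansion of the action

We compare ensembles with equal $\Delta$ and $\kappa$ but different $\epsilon$. Eq. (S6) does not contain $N$ explicitly, so $a$ can be treated as a continuous parameter. In a unit $C_0$ common to all ensembles, we put

$$\hat C=C_0\big(1+\Delta\sqrt{1+\kappa}\,H\big),\qquad D=\frac{\epsilon\,C_0}{1+\beta n\Delta^2}.\tag{S17}$$

The bounded, smooth function $\beta(\epsilon)$ is chosen below. It displaces $h$ from $\Delta\sqrt{1+\kappa}\,H$ by a term proportional to $n\Delta^2$. In the action this adds $n$ times the trace of a convergent series, which has the same form as $L$.

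In the remaining quadratic form we complete the square, first in $z$ and then in $w$. This defines a matrix $Z$ from $z$, and a tuple $Y=(H,Y')$ with $Y'$ built from $w$, $\operatorname{Re}q$ and $\operatorname{Im}q$. The transformation has scalar coefficients that are smooth in $a$. The density becomes

$$\propto\exp\left(-\tfrac12|Y|^2-\tfrac12|Z|^2+F_a\right).$$

From here on, the Euclidean norm of the $H$ component is normalized as $|H|^2=\operatorname{tr}H^2/2$. By property 3, $F_{-a}(Y,-Z)=F_a(Y,Z)$, and $F_0$ does not depend on $Z$.

We condition on the convex set where each component has operator norm at most $K\sqrt n$, with $K$ a large fixed constant. By Eq. (S10), even the set with $K/2$ has probability at least $1-e^{-\eta n}$. The conditioning is thus negligible in total variation.

On this set, the trace of a product of $j$ matrices has gradient $O(j(K\sqrt n)^{j-1}\sqrt n)$ and Hessian $O(j^2(K\sqrt n)^{j-2})$. A product of two traces has at most an extra factor $n$. Terms of degree $j$ carry a factor $\Delta^{j-2}$ if they stem from $V$, and $\Delta^j$ if they stem from $L$. Since $\Delta\sqrt n\to0$, summing the series gives

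$$\begin{gathered}F_a=\Delta\operatorname{tr}p_3+n\Delta\operatorname{tr}p_1+R,\\ |\nabla F_a|\lesssim\Delta n^{3/2},\qquad\|\nabla^2F_a\|\lesssim\Delta\sqrt n,\qquad|\nabla R|\lesssim\Delta^2n^2.\end{gathered}\tag{S18}$$

Here $p_3$ and $p_1$ are homogeneous cubic and linear matrix polynomials with bounded coefficients. The same bounds hold for the first two derivatives in $a$.

### B. Integrating out the unobserved variables

We use the following standard facts [19]. A measure $\propto e^{-|x|^2/2+F}$ on a convex set, with $\|\nabla^2F\|\le1/2$, satisfies Poincaré, logarithmic Sobolev and Talagrand inequalities with dimension-independent constants. For two such measures and any vector-valued Lipschitz function $\varphi$, the last two imply

$$\big|\langle\varphi\rangle_F-\langle\varphi\rangle_{F'}\big|\le2\operatorname{Lip}(\varphi)\,\sup|\nabla(F-F')|.\tag{S19}$$

Integrating out some variables preserves the first two bounds in Eq. (S18). The new gradient is the conditional mean of $\nabla F$. The new Hessian is the conditional mean of $\nabla^2F$ plus the covariance of $\nabla F$, which is $O(\Delta^2n)$ by the Poincaré inequality.

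We integrate out $Z$ first, which keeps the estimates uniform as $\epsilon\to0$. Let $\langle\cdot\rangle_a$ be the conditional average over $Z$, so that $\langle\cdot\rangle_0$ is the truncated Gaussian average. With $B_a=F_a-F_a|_{Z=0}$, the resulting function $\bar F_\epsilon(Y)$ obeys

$$\nabla\bar F_\epsilon=\langle\nabla_YF_a\rangle_0+\rho_a,\qquad \rho_a=\langle\nabla_YB_a\rangle_a-\langle\nabla_YB_a\rangle_0.$$

The first term is smooth and even in $a$, and therefore Lipschitz in $\epsilon=a^2$. Because $B_0=0$, the gradient and Hessian of $B_a$ carry an extra factor $a$ compared with Eq. (S18). Those of $B_a-B_{a'}$ carry a factor $|a-a'|$. We decompose

$$\rho_a-\rho_{a'}=\big(\langle\cdot\rangle_a-\langle\cdot\rangle_{a'}\big)\nabla_YB_a+\big(\langle\cdot\rangle_{a'}-\langle\cdot\rangle_0\big)\nabla_Y(B_a-B_{a'}).$$

By Eq. (S19), this is $O\big((a+a')|a-a'|\Delta^2n^2\big)$. Hence

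$$\nabla(\bar F_\epsilon-\bar F_{\epsilon'})=\nabla(M_\epsilon-M_{\epsilon'})+O\big(|\epsilon-\epsilon'|\Delta^2n^2\big),\tag{S20}$$

where $M_\epsilon=\langle\Delta\operatorname{tr}p_3+n\Delta\operatorname{tr}p_1\rangle_0$ is a polynomial whose coefficients are Lipschitz in $\epsilon$.

Next we integrate out $Y'$, and the brackets now denote conditional averages over $Y'$. The marginal densities $p_\epsilon(H)$ satisfy

$$\nabla\ln\frac{p_\epsilon}{p_{\epsilon'}}=\big\langle\nabla_H(\bar F_\epsilon-\bar F_{\epsilon'})\big\rangle_\epsilon+\big(\langle\cdot\rangle_\epsilon-\langle\cdot\rangle_{\epsilon'}\big)\nabla_H\bar F_{\epsilon'}.$$

By Eqs. (S19) and (S20), the second term is $O(|\epsilon-\epsilon'|\Delta^2n^2)$. Up to an error of the same size, the first term is the truncated Gaussian average of $\nabla_H(M_\epsilon-M_{\epsilon'})$.

In this Gaussian average over $Y'$ and $Z$, terms with one unobserved factor vanish by sign symmetry. Terms with two such factors and one $H$ give $O(n\Delta)\operatorname{tr}H$ by orthogonal invariance. The term cubic in $H$ is fixed by Eq. (S12) to be $\gamma\operatorname{tr}H^3/6$, with

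$$\gamma=\Delta\,\frac{\Theta+3\kappa+\kappa^2}{(1+\kappa)^{3/2}}.$$

The scale parameter contributes $-\beta n\Delta\operatorname{tr}H/(2\sqrt{1+\kappa})$, with its higher orders included in $R$. We choose $\beta(\epsilon)$ such that the total linear term is $-\gamma(n+1)\operatorname{tr}H/2$.

Define

$$f(H)=\frac{\operatorname{tr}H^3-3(n+1)\operatorname{tr}H}{\sqrt{6n^3}},\qquad \theta_n=(\gamma-\gamma')\sqrt{\frac{n^3}6}=\frac{\Theta-\Theta'}s.$$

Eq. (4) gives $|\epsilon-\epsilon'|\le4|\Theta-\Theta'|=4|\theta_n|s$. We thus arrive at

$$\ln\frac{p_\epsilon}{p_{\epsilon'}}=\theta_nf+g,\qquad|\nabla g|\lesssim|\theta_n|\,s\,\Delta^2n^2\lesssim|\theta_n|\,\Delta\sqrt n\to0.\tag{S21}$$

### C. Distribution of the likelihood ratio

Write $p_{\epsilon'}\propto e^{-|H|^2/2+F^*}$, where $F^*$ obeys the first two bounds in Eq. (S18). All averages below refer to this density.

The function $f$ is a Hermite polynomial of third degree, so $H\cdot\nabla f-\nabla\cdot\nabla f=3f$. On the conditioning set, $|\nabla f|\lesssim1$ and $\|\nabla^2f\|\lesssim1/n$. For any bounded $\varphi$ with bounded derivative, integration by parts gives

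$$\big\langle\varphi'(f)\,|\nabla f|^2\big\rangle=\big\langle\varphi(f)\,(3f-\nabla f\cdot\nabla F^*)\big\rangle+o(1).\tag{S22}$$

Boundary terms are removed by a Lipschitz cutoff that equals one for $\|H\|\le K\sqrt n/2$. The resulting error is a power of $n$ times $e^{-\eta n}$, uniformly in the bounds on $\varphi$ and $\varphi'$.

The function $\nabla f\cdot\nabla F^*$ has Lipschitz constant $O(\Delta\sqrt n)$, so its variance vanishes. Taking $\varphi=1$ shows that its mean is $3\langle f\rangle+o(1)$.

The function $|\nabla f|^2=3\operatorname{tr}(H^2-n-1)^2/n^3$ has Lipschitz constant $O(1/n)$, so its variance vanishes too. Its mean under the truncated Gaussian tends to $3$ by the semicircle law. By Eq. (S19), its mean under $p_{\epsilon'}$ differs from this by $O(\Delta\sqrt n)$.

For $\tilde f=f-\langle f\rangle$, Eq. (S22) therefore reduces to

$$\langle\varphi'(\tilde f)\rangle=\langle\tilde f\,\varphi(\tilde f)\rangle+o(1).$$

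By Stein's characterization of the normal law, $\tilde f$ converges to a standard Gaussian variable.

In Eq. (S21), the Poincaré inequality gives $g-\langle g\rangle\to0$ in probability. The logarithmic Sobolev inequality bounds all exponential moments of $\tilde f$ and $g-\langle g\rangle$. The normalization $\langle p_\epsilon/p_{\epsilon'}\rangle=1$ then fixes the constant, and

$$\ln\frac{p_\epsilon}{p_{\epsilon'}}=\theta\tilde f-\frac{\theta^2}2+o_{\mathrm P}(1).\tag{S23}$$

### D. Optimal error and threshold

Eq. (S23) is the log-likelihood ratio of $\mathcal N(\theta,1)$ against $\mathcal N(0,1)$. The total variation distance between these two laws is the right-hand side of Eq. (8), which proves that equation.

The statistic $\tilde f$ is the same for all alternatives. Every finite family of ensembles with convergent $\theta_n$ therefore converges to the experiment of observing one Gaussian variable with mean $\theta$ and unit variance. The restriction to integer $N$ is harmless, since at fixed $\Delta$ it spaces $\Theta$ by $O(\Delta^2)=o(s)$.

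We center the family in the given interval of $\Theta$, so that every finite $\theta$ is available. The Hájek–Le Cam minimax theorem [20] then bounds the limiting worst-case risk from below by $\langle\min(x^2,M)\rangle$ with $x\sim\mathcal N(0,1)$. Letting $M\to\infty$ gives Eq. (9).

It remains to prove Eq. (10). If $n^3\Delta^2\to\infty$, apply Eq. (7) to at most $1/\Delta$ of the recorded neurons. Then $s\to0$, and $\hat\lambda$ is consistent.

If instead $n^3\Delta^2$ stays bounded along a subsequence, enlarge the recording to at least $\Delta^{-2/3}$ neurons, which can only help. Then the limit (6) holds and $s$ is bounded from below. For two ensembles whose spectral radii tend to distinct values, Eq. (8) keeps the total variation distance away from one. No estimator is consistent for both.

Finally, $d\Theta/d\lambda^2=2/(2-\lambda^2)^3$ converts Eq. (7) into the standard error $(2-\lambda^2)^3s/2$ for $\lambda^2$. For $\lambda\to1$ we have $\epsilon^2\Delta^2\simeq1/N$, which gives Eq. (11).
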